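\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\theoremname}{Theorem}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\codeg}{\mathrm{codeg}}
\newcommand{\cEHZ}{c_{\mathrm{EHZ}}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Universal polynomials for tropical refined invariants in any dimension}
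\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'evel found universal polynomials for the coefficients of small codegree of genus $0$ tropical refined invariants of toric surfaces. Blomme defined refined counts of rational tropical curves in a lattice of any rank equipped with a $2$-form.

We prove that, under a non-resonance condition, the coefficients of small codegree of these counts are given in every dimension by M\'evel's polynomials, multiplied by the number of closed polygons of maximal symplectic area with prescribed sides. This maximal area gives the degree of the count. As a consequence, the degrees of the refined counts determine the Ekeland--Hofer--Zehnder capacity of every convex body.
\end{abstract}

\maketitle
\tableofcontents

Throughout, $N$ is a lattice of any rank, $N_\R=N\otimes\R$, and $\omega$ is a skew-symmetric form on $N$ with integer values. It may be degenerate, except in section \ref{sec_cap}. All tropical curves have genus $0$.

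\section{Introduction}

\subsection{Where does the question come from?}

\subsubsection{The G\"ottsche conjecture and its dual}

The number of curves with $\delta$ nodes in a sufficiently ample linear system on a surface is a universal polynomial in four Chern numbers. This was predicted by G\"ottsche \cite{Got} and proved in \cite{Tze,KST}. Nothing similar holds if one fixes the genus in place of $\delta$. The situation changes when the count is replaced by the Laurent polynomial of Block and G\"ottsche \cite{BG,IM}: Brugall\'e and Jaramillo Puentes \cite{BJP} discovered that, in fixed genus, its coefficients of small codegree are again polynomial.

In genus $0$, M\'evel \cite{Mev} proved for a large class of $h$-transverse polygons that these polynomials are universal. They are the coefficients of
\begin{equation}\label{eq_P}
\sum_{i\geq0}P_i(y,\chi,s)\,x^i=A_0^s\,A_1^{y-2-2s}\,A_2^\chi,
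\end{equation}
where
\[ A_0=\frac1{1-x^2},\qquad A_1=\frac1{1-x},\qquad A_2=\prod_{k\geq1}\frac1{1-x^k}. \]
Blomme and M\'evel then treated genus $1$ and abelian surfaces \cite{BM1,BM2}. In \cite{BM1} they ask what happens when the point constraints are replaced by constraints on the toric boundary. In genus $0$ these boundary counts enumerate real curves according to Mikhalkin's quantum index \cite{Mik}; see \cite{Pas} for recent work on curves whose index is close to the maximum.

\subsubsection{Beyond surfaces}

All these results concern surfaces. Refined counts with boundary constraints, however, exist in every dimension. Blomme \cite{Blo} defined them by replacing the determinant in the Block--G\"ottsche multiplicity with the form $\omega$. The same sums over trees appear in the flow tree formula for the refined Donaldson--Thomas invariants of quivers \cite{AP,AB}.

It is natural to ask whether universality has anything to do with surfaces. The planar proofs do not help here. They start from a Newton polygon, which gives the degree of the invariant \cite{IM}, and they go through floor diagrams. In higher dimension the count comes with no Newton polygon, and to our knowledge even its degree had not been determined for a general form $\omega$.

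We show that the Newton polygon should be replaced by the solutions of an isoperimetric problem: arrange the ends of the curve into a closed polygon of largest symplectic area. Once this is done, the series \eqref{eq_P} reappears unchanged.

\subsection{Notations and results}

A \emph{degree} $\Delta$ consists of non-zero vectors $u_1,\dots,u_r\in N$, with $r\geq3$, and of a finite set $E$ of \emph{ends}. Each end $e$ has a \emph{type} $i\in\{1,\dots,r\}$, an integer \emph{weight} $w_e\geq1$, and a vector $v_e=w_eu_i$. We denote by $n_i$ the total weight of the ends of type $i$. We require $n_i>0$ and $\sum_i n_iu_i=0$, and we set $|\Delta|=\sum_i n_i$.

An \emph{order} is a cyclic ordering $\sigma=(\sigma_1,\dots,\sigma_r)$ of the types. It defines a closed polygon in $N_\R$ with sides $n_iu_i$, whose symplectic area is
\[ \Ar(\sigma)=\frac12\sum_{j<k}\omega(n_{\sigma_j}u_{\sigma_j},\,n_{\sigma_k}u_{\sigma_k}). \]
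Let $\Ar(\Delta)$ be the largest of these areas. The orders reaching it are called \emph{maximal}, and $M(\Delta)$ is their number. An \emph{exchange} consists in cutting a cyclic ordering into three non-empty arcs and permuting two of them.

\begin{defi}\label{def_nonres}
The degree $\Delta$ is \emph{non-resonant} if no exchange turns a maximal order into a maximal order. In that case $\gamma(\Delta)>0$ denotes the difference between $\Ar(\Delta)$ and the largest area of a non-maximal order, and
\[ \kappa(\Delta)=\frac{\gamma(\Delta)}{4|\Delta|}. \]
\end{defi}

A degree with a single maximal order is non-resonant. So is a degree such that $\omega(\sum_I n_iu_i,\sum_J n_ju_j)\neq0$ for every partition of the types into three non-empty sets $I,J,K$. Multiplying all the $n_i$ by $d$ preserves non-resonance and $M(\Delta)$. It multiplies $\Ar(\Delta)$ by $d^2$ and $\kappa(\Delta)$ by $d$.

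We write $\{n\}=q^{n/2}-q^{-n/2}$. Let $R_\Delta(q)$ be the count of rational tropical curves of degree $\Delta$ subject to generic boundary constraints, where a vertex with outgoing vectors $v$, $v'$ and $-v-v'$ contributes $\{|\omega(v,v')|\}$. The precise definition is in section \ref{subsec_pb}. Our main result says that this polynomial has a long gap after its leading term.

\begin{named}{Theorem \ref{theo_num}}
Let $\Delta$ be a non-resonant degree. Then
\[ R_\Delta(q)=M(\Delta)\,q^{\Ar(\Delta)}+\big(\text{terms of degree at most }\Ar(\Delta)-\kappa(\Delta)\big). \]
\end{named}

The universal polynomials appear when the denominators are restored. Consider curves with $y-2s$ ends of weight $1$, with $s$ ends of weight $2$, and with $\chi$ multiple points on the boundary, of multiplicities $m_1,\dots,m_\chi$. Their refined count $G_\Delta$ is defined in section \ref{subsec_denom}. For $s=\chi=0$ it is the count with the usual Block--G\"ottsche multiplicities. We denote by $\langle G_\Delta\rangle_i$ its coefficient of codegree $i$.

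\begin{named}{Theorem \ref{theo_univ}}
Let $\Delta$ be non-resonant and let $i\in\N$. If
\[ \left\{\begin{array}{rcl}
m_j&\geq& i\quad\text{for all }j\\
\kappa(\Delta)&>&i+\sum_j\binom{m_j}{2}
\end{array}\right. \]
then $G_\Delta$ has degree $\Ar(\Delta)+1-\frac12|\Delta|-\sum_j\binom{m_j}2$, and
\[ \langle G_\Delta\rangle_i=M(\Delta)\,P_i(y,\chi,s). \]
\end{named}

In this range the dimension, the form $\omega$ and the vectors $u_i$ affect the coefficients only through the integer $M(\Delta)$. The factor $A_2$, which comes from the corners of the polygon in \cite{Mev}, comes here from the multiple points.

Suppose now that $\omega$ is non-degenerate. For a convex body $K$ in the dual of $N_\R$, with support function $h_K$, let $\ell_K(\Delta)=\sum_eh_K(v_e)$. We denote by $\cEHZ(K)$ the Ekeland--Hofer--Zehnder capacity of $K$.

\begin{named}{Theorem \ref{theo_cap}}
For every convex body $K$ one has
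\[ \cEHZ(K)=\inf_\Delta\ \frac{\ell_K(\Delta)^2}{4\deg R_\Delta}, \]
where $\Delta$ runs over the non-resonant degrees.
\end{named}

The proof of theorem \ref{theo_num} goes as follows. Expanding the multiplicities turns $R_\Delta$ into a signed sum over the cyclic orderings of the ends, in which the exponent of $q$ is a symplectic area. A probabilistic argument shows that an ordering of almost maximal area only mixes neighbouring types. For such an ordering we replace the recursion over trees by a product of local factors, and this product vanishes for all orderings but one per maximal order.

Products of this shape go back to Reineke's solution of the Harder--Narasimhan recursion \cite{Rei}; see also \cite{MPS,AP}. They compute the count when the quiver defined by $\omega$ has no oriented cycle, and they fail to do so in general. What is new is that they remain correct in small codegree, whatever the cycles. The fact that one may visit each direction only once when maximizing the area is due to Haim-Kislev \cite{HK}. Lemmas \ref{lem_average} and \ref{lem_frames} are a quantitative version of it.

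Our results have limits. They say nothing about positive genus, interior point constraints or resonant degrees. The bound $\kappa(\Delta)$ is linear in the dilation factor $d$, but we have not tried to optimize its constant. In theorem \ref{theo_univ} the multiplicities may only grow like $\sqrt d$.

Section \ref{sec_words} introduces the enumerative problem and translates it in terms of words. Theorems \ref{theo_num} and \ref{theo_univ} are proved in section \ref{sec_univ}, and theorem \ref{theo_cap} in section \ref{sec_cap}. Two auxiliary lemmas are deferred to section \ref{sec_lemmas}.

\subsection{Some computations}

\begin{ex}
Let $N=\Z^2$ and $\omega=\det$, and assume that the $u_i$ generate distinct rays. No exchange increases the area of a maximal order. Hence each vertex of the corresponding polygon lies weakly to the left of each side, and this polygon is convex. There is thus a single maximal order, whose polygon is the Newton polygon up to a rotation. Our theorems apply to every lattice polygon, $h$-transverse or not.
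\end{ex}

\begin{ex}
Let $u_1,\dots,u_r$ generate the rays of the fan of $\CP^{r-1}$, with indices modulo $r$. Take $d$ ends of weight $1$ of each type, which corresponds to curves of degree $d$. Set $\omega(u_i,u_{i+1})=1$, and $\omega(u_i,u_j)=0$ if $j\neq i\pm1$. The area of an order is $d^2(r/2-t)$, where $t$ is the number of turns one makes in this order when visiting $1,2,\dots,r,1$ successively. Thus $M(\Delta)=1$ and $\gamma(\Delta)=d^2$. We get
\[ \deg G_\Delta=\frac{(d-1)((r-2)d-2)}2,\qquad
\langle G_\Delta\rangle_i=\binom{rd-3+i}{i}\quad\text{for }d>4ri. \]
\end{ex}

\begin{ex}
In $\CP^4$, take instead $\omega(u_i,u_{i+1})=2$ and $\omega(u_i,u_{i+2})=-1$. Each of the areas $\pm\frac52d^2$ is reached by two orders, and each of the areas $\pm\frac32d^2$ and $\pm\frac12d^2$ by five orders. The maximal orders are $(1,2,3,4,5)$ and $(1,4,2,5,3)$. An exchange lowers their area by $d^2$, $2d^2$ or $3d^2$, so the degree is non-resonant. We get
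\[ \deg G_\Delta=\frac52d(d-1)+1,\qquad
\langle G_\Delta\rangle_i=2\binom{5d-3+i}{i}\quad\text{for }d>20i. \]
Unlike in the plane, the leading coefficient is not $1$.
\end{ex}

\section{Tropical curves and words}\label{sec_words}

\subsection{The enumerative problem}\label{subsec_pb}

Fix a degree $\Delta$. For $I\subset E$ we set $v_I=\sum_{e\in I}v_e$, and we abbreviate $\omega(v_I,v_J)$ to $\omega(I,J)$.

\begin{defi}
A \emph{rational tropical curve of degree $\Delta$} is a metric tree together with a continuous map to $N_\R$, such that
\begin{itemize}
\item the vertices have valence at least $3$, and the unbounded edges are labelled by $E$;
\item on the edge separating $I$ from $E\setminus I$, oriented towards $I$, the map is affine with derivative $v_I$.
\end{itemize}
If the tree is trivalent, its \emph{multiplicity} is the product over the vertices of $\{|\omega(v,v')|\}$, where $v$ and $v'$ are two of the three outgoing derivatives.
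\end{defi}

The function $p\mapsto\omega(v_e,p)$ is constant along the end $e$. Its value is the \emph{moment} of $e$. Choose an end $e_0$, called the \emph{root}, and put $E^*=E\setminus\{e_0\}$. Choose also $\mu\in\R^E$ with $\mu_{e_0}=0$ and $\sum_e\mu_e=0$. A \emph{solution} is a rational tropical curve of degree $\Delta$ whose root is contained in the line $\R v_{e_0}$ and whose end $e$ has moment $\mu_e$ for all $e$.

For $I\subset E^*$ and $p\in N_\R$ let
\[ \theta_p(I)=\sum_{e\in I}\big(\mu_e-\omega(v_e,p)\big). \]
One has
\begin{equation}\label{eq_flow}
\theta_{p+tv_I}(J)=\theta_p(J)-t\,\omega(J,I).
\end{equation}
In a solution, $\theta_p(I)$ vanishes along the edge separating $I$ from the root. Indeed this holds on the ends, $\theta_p$ is additive at the vertices, and $\theta_p(I)$ is constant in the direction $v_I$.

We define \emph{admissible} pairs $(I,L)$ by induction. Here $L$ is a line directed by $v_I$ on which $\theta_p(I)=0$. The pair $(E^*,\R v_{e_0})$ is admissible. If $(I,L)$ is admissible, if $J\subset I$, and if $\theta_p(J)=0$ for exactly one point $p\in L$, then $(J,p+\R v_J)$ is admissible.

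We call a subset $J\subset I$ \emph{proper} if it differs from $\varnothing$ and $I$. We say that $\mu$ is \emph{generic} if the following conditions hold.
\begin{enumerate}
\item[(G1)] Distinct ends of the same type have distinct ratios $\mu_e/w_e$.
\item[(G2)] If $(I,L)$ is admissible and $J\subset I$ is proper, then $\theta_p(J)$ does not vanish identically on $L$.
\item[(G3)] If $(I,L)$ is admissible, $J,J'\subset I$ are proper, and $\theta_p(J)=\theta_p(J')=0$ for some $p\in L$, then $J'=J$ or $J'=I\setminus J$.
\end{enumerate}
By lemma \ref{lem_generic} this excludes finitely many proper linear subspaces. From now on $\mu$ is generic.

Following a solution from its root, we see that the edge leading to $I$ lies on a line $L$ such that $(I,L)$ is admissible. By (G3) the vertex at which this edge splits is trivalent, say $I=J\sqcup K$. By (G2) and \eqref{eq_flow} one has $\omega(J,K)\neq0$, and the position of the vertex is determined by $J$. So the solutions are trivalent and finitely many.

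\begin{defi}
The polynomial $R_\Delta(q)$ is the sum of the multiplicities of the solutions.
\end{defi}

\begin{rk}
The invariance of such counts is the subject of \cite{Blo}. We do not use it: our statements are proved for every root and every generic $\mu$.
\end{rk}

\subsection{Words and codegrees}

A \emph{word} is a non-empty sequence $a=e_1\cdots e_k$ of distinct ends, its \emph{letters}. The notations $v_a$, $\theta_p(a)$ and $\omega(a,b)$ refer to the underlying sets. A \emph{cut} of $a$ is a decomposition $a=bc$ into two words. The area of $a$ is $\Ar(a)=\frac12\sum_{j<l}\omega(v_{e_j},v_{e_l})$, so that
\begin{equation}\label{eq_area}
\Ar(bc)=\Ar(b)+\Ar(c)+\tfrac12\omega(b,c).
\end{equation}
A \emph{cyclic word} $W$ is a word containing all the ends, considered up to rotation. Its area is well defined because $v_E=0$. We set $\codeg(W)=\Ar(\Delta)-\Ar(W)$. The effect of an exchange is
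\begin{equation}\label{eq_exch}
\codeg(cbd)=\codeg(bcd)+\omega(b,c).
\end{equation}
Every cyclic word is obtained by exchanges from one in which the types are grouped according to a maximal order. Hence codegrees are integers. We denote by $W^*$ the word such that $W=W^*e_0$.

Let $a$ be a word in the letters of $E^*$. A point $p$ is \emph{regular} for $a$ if the pair $(a,p+\R v_a)$ is admissible and $\theta_p(J)\neq0$ for every proper subset $J$ of the letters of $a$. For such a point and a cut $a=bc$, we set
\[ \varepsilon_p(b,c)=\begin{cases}\mathrm{sign}\,\omega(b,c)&\text{if }\theta_p(b)\,\omega(b,c)>0,\\0&\text{otherwise.}\end{cases} \]
By \eqref{eq_flow}, $\varepsilon_p(b,c)$ is non-zero exactly when $\theta_{p'}(b)=0$ for some point $p'$ of the half-line $p+\R_{>0}v_a$. This point $p'$ is then regular for $b$ and for $c$, by (G3). We define integers $F_p(a)$ by $F_p(a)=1$ if $a$ has one letter, and otherwise by
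\begin{equation}\label{eq_rec}
F_p(a)=\sum_{a=bc}\varepsilon_p(b,c)\,F_{p'}(b)\,F_{p'}(c).
\end{equation}
Last, let $p_0=Tv_{e_0}$ with $T$ very large. This point is regular for every word $W^*$, and it lies on the root of every solution.

\begin{lemma}\label{lem_words}
One has $R_\Delta(q)=\sum_WF_{p_0}(W^*)\,q^{\Ar(W)}$, where $W$ runs over the cyclic words.
\end{lemma}

\begin{proof}
Let $I\subset E^*$ and let $p$ be regular for the orderings of $I$. Consider the trees with ends $I$, of the prescribed moments, which start from $p$ in the direction $v_I$. We claim that the sum of their multiplicities is $\sum_aF_p(a)q^{\Ar(a)}$, where $a$ runs over the orderings of $I$.

This is clear if $|I|=1$. Otherwise such a tree consists of a splitting $I=J\sqcup K$ such that $\theta_{p'}(J)=0$ at a point $p'\in p+\R_{>0}v_I$, and of two trees starting from $p'$. The first vertex contributes
\[ \{|\omega(J,K)|\}=\mathrm{sign}\,\omega(J,K)\,q^{\omega(J,K)/2}+\mathrm{sign}\,\omega(K,J)\,q^{\omega(K,J)/2}. \]
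The claim follows by induction from \eqref{eq_area} and \eqref{eq_rec}. We apply it to $I=E^*$ and $p=p_0$, and note that $\Ar(W^*)=\Ar(W)$ since $v_{E^*}=-v_{e_0}$.
\end{proof}

A \emph{transversal} $z=(z_1,\dots,z_r)$ is a choice of one end $z_i$ of each type $i$. A cyclic word $W$ orders the $z_i$ cyclically, and thus defines an order $\sigma_W(z)$. A \emph{random} transversal is obtained by choosing the $z_i$ independently, an end $e$ of type $i$ having probability $w_e/n_i$.

\begin{lemma}\label{lem_average}
The area of a cyclic word $W$ is the expectation of $\Ar(\sigma_W(z))$ for a random transversal $z$. In particular $\codeg(W)\geq0$.
\end{lemma}

\begin{proof}
Write $W$ as a word. Let $\eta(e,e')$ be $1$ if $e$ comes before $e'$, and $-1$ otherwise. Two ends of the same type have zero pairing, so
\[ \Ar(W)=\frac12\sum_{i<j}\omega(n_iu_i,n_ju_j)\sum_{\substack{e\text{ of type }i\\ e'\text{ of type }j}}\frac{w_e}{n_i}\,\frac{w_{e'}}{n_j}\,\eta(e,e'). \]
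The inner sum is the expectation of $\eta(z_i,z_j)$.
\end{proof}

\section{Universal series in any dimension}\label{sec_univ}

In this section $\Delta$ is non-resonant. A cyclic word is called \emph{large} if its codegree is less than $\kappa(\Delta)$.

\subsection{The shape of large words}

A \emph{neighbour} of a transversal $z$ is a transversal which differs from $z$ in at most one entry.

\begin{defi}
A transversal $z$ is a \emph{frame} of the cyclic word $W$ if $\sigma_W(z')$ is maximal for every neighbour $z'$ of $z$.
\end{defi}

\begin{lemma}\label{lem_frames}
Any four large cyclic words have a common frame.
\end{lemma}

\begin{proof}
Let $W$ be large, and let $\pi$ be the probability that $\sigma_W(z)$ is not maximal. Lemma \ref{lem_average} gives $\codeg(W)\geq\gamma(\Delta)\pi$, so $\pi<1/(4|\Delta|)$.

For an end $e$ of type $i$, let $\pi_e$ be the probability that the transversal obtained from $z$ by replacing $z_i$ with $e$ has a non-maximal order. By independence, for each fixed $i$ one has
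\[ \pi=\sum_{e\text{ of type }i}\frac{w_e}{n_i}\,\pi_e\ \geq\ \frac1{n_i}\sum_{e\text{ of type }i}\pi_e. \]
The probability that $z$ is not a frame of $W$ is therefore at most $\sum_{e\in E}\pi_e\leq|\Delta|\pi<1/4$. The lemma follows.
\end{proof}

Let $z$ be a frame of $W$. Changing one entry of $z$ either preserves the order or modifies it by an exchange. By non-resonance, all the neighbours of $z$ give the same order. When working with $W$ we relabel the types by $\Z/r\Z$, in such a way that this order is $(0,1,\dots,r-1)$ and the root has type $0$. Then every letter of type $i$ lies in the open arc of $W$ going from $z_{i-1}$ to $z_{i+1}$. In other words:
\begin{equation}\label{eq_shape}
\text{the closed arc }[z_i,z_{i+1}]\text{ of }W\text{ only contains letters of types }i\text{ and }i+1.
\end{equation}

It follows that two distinct types are adjacent somewhere in $W$ if and only if they are consecutive in $\sigma_W(z)$. So $W$ determines $\sigma_W(z)$ up to reversal. Reversing an order changes the sign of its area, and the areas are not all equal. Hence $\Ar(\Delta)>0$, and the reverse of a maximal order is not maximal. The order $\sigma_W(z)$ is therefore independent of the frame, and we denote it by $\sigma_W$.

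An exchange strictly lowers the area of $\sigma_W$. This gives
\begin{equation}\label{eq_pos}
\omega(u_i,u_{i+1})>0\ \text{ for all }i,\qquad \omega(u_0,n_1u_1+\dots+n_ku_k)>0\ \text{ for }1\leq k\leq r-2.
\end{equation}

\begin{defi}
Let $W$ be large, and let $e'$ be the letter following $e$ in $W$. The pair $ee'$ is a \emph{step of type $i$} if $e$ has type $i$ and $e'$ has type $i+1$. It is \emph{rising} if it is a step, or if $e$ and $e'$ have the same type and $\mu_e/w_e<\mu_{e'}/w_{e'}$. Otherwise it is \emph{falling}.
\end{defi}

By \eqref{eq_shape}, the steps of type $i$ all lie in $[z_i,z_{i+1}]$. This arc contains at least one of them, and no step of another type.

\subsection{A product formula}

Fix a large cyclic word $W$. A \emph{factor} is a word made of consecutive letters of $W^*$. A cut of a factor is called a step, rising or falling according to the pair of letters it separates. For a factor $a$ and a point $p$ regular for $a$, we set
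\[ \Phi_p(a)=\prod_{a=bc}\Big(\one_{\theta_p(b)>0}-\one_{\text{the cut is falling}}\Big), \]
the empty product being $1$. Thus $\Phi_p(a)=0$ if and only if $a$ has a rising cut with $\theta_p(b)<0$ or a falling cut with $\theta_p(b)>0$.

Our aim is to show that $F_p(a)=\Phi_p(a)$. The next lemma is where oriented cycles are dealt with.

\begin{lemma}\label{lem_step}
A factor $a$ containing at least three types has a step $a=bc$ with $\omega(b,c)>0$.
\end{lemma}

\begin{proof}
Suppose that $\omega(b,c)\leq0$ for all the steps of $a$. Write $W=ad$, so that $d$ contains the root. We select the following steps of $a$, when they exist:
\begin{itemize}
\item the first step,
\item the first step whose type differs from that of the first step,
\item the first step of type $1$.
\end{itemize}
For each selected step $a=bc$, the cyclic word $cbd$ is large by \eqref{eq_exch}. By lemma \ref{lem_frames}, these words and $W$ have a common frame $z$. We claim that, for each selected step,
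\begin{equation}\label{eq_star}
\text{no neighbour of }z\text{ has entries in all three of }b,\ c\text{ and }d.
\end{equation}
Indeed, the orders of such a neighbour in $bcd$ and in $cbd$ would both be maximal, and they would differ by an exchange. We now distinguish cases according to the number of entries of $z$ in $a$.

If there is none, then $a$ contains at most two types by \eqref{eq_shape}, which is excluded.

Suppose that $z_i$ is the only one. By \eqref{eq_shape}, the letters of $a$ before $z_i$ have type $i-1$ or $i$, and those after $z_i$ have type $i$ or $i+1$. The three types occur. So the first step $a=bc$ has type $i-1$, and $z_i$ is in $c$. Replace $z_{i-1}$ by the last letter of $b$. Since $z_{i+1}$ is in $d$, the resulting neighbour contradicts \eqref{eq_star}.

Suppose finally that there are at least two, and let $z_i$ and $z_{i+1}$ be the first two. The steps of $a$ located before $z_i$ have type $i-1$. Hence the first step $a=bc$ of type $i$ has been selected. One has $z_i\in b$ and $z_{i+1}\in c$. By \eqref{eq_star}, every letter of $d$ has type $i$ or $i+1$. Thus $z_{i+2}$ lies in $a$, and more precisely in $c$. A letter of $d$ of type $i+1$ could now replace $z_{i+1}$ and contradict \eqref{eq_star}. So all the letters of $d$ have type $i$, and $i=0$ because $d$ contains the root. Then $a$ contains the arc $[z_1,z_2]$. For its first step $a=b'c'$ of type $1$ we have $z_1\in b'$ and $z_2\in c'$. Replacing $z_0$ by the root contradicts \eqref{eq_star} for this step.
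\end{proof}

\begin{lemma}\label{lem_infinity}
Let $a$ be a factor with at least two letters, and let $p$ be regular for $a$. Then $\Phi_{p+tv_a}(a)=0$ for $t$ large enough.
\end{lemma}

\begin{proof}
Suppose first that all the letters of $a$ have the same type $i$. For such a letter, the number
\[ \theta_{p+tv_a}(e)=\theta_p(e)=w_e\big(\mu_e/w_e-\omega(u_i,p)\big) \]
does not depend on $t$, and it is non-zero by regularity. If $\theta_p(b)>0$ for some cut $a=bc$, choose a cut which maximizes $\theta_p(b)$. Since $\theta_p(a)=0$, the letters $e$ and $e'$ that it separates satisfy $\theta_p(e)>0>\theta_p(e')$. So this cut is falling, and its factor in the product vanishes. Otherwise a cut which minimizes $\theta_p(b)$ is rising with $\theta_p(b)<0$, and the product vanishes again.

In the other cases it suffices, by \eqref{eq_flow}, to find a rising cut with $\omega(b,c)>0$ or a falling cut with $\omega(b,c)<0$. If $a$ contains at least three types, this is lemma \ref{lem_step}.

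If $a$ contains exactly two types, they are consecutive, and $v_a=\alpha u_i+\beta u_{i+1}$ with $\alpha,\beta>0$. Consider $\omega(b,c)=\omega(b,a)$ as a function of the prefix $b$. It is zero for the empty prefix and for $b=a$. By \eqref{eq_pos} it increases strictly at each letter of type $i$, and decreases strictly at each letter of type $i+1$. So it has a positive maximum or a negative minimum. A positive maximum is reached at a step. A negative minimum is reached where a letter of type $i+1$ is followed by a letter of type $i$, and this cut is falling because $r\geq3$.
\end{proof}

\begin{prop}\label{prop_product}
For every factor $a$ of a large cyclic word, and every point $p$ regular for $a$, one has $F_p(a)=\Phi_p(a)$.
\end{prop}

\begin{proof}
We argue by induction on the length of $a$, the case of one letter being clear. Move a point from $p$ to infinity in the direction $v_a$. The factor of $\Phi(a)$ attached to a cut $a=bc$ changes only if $\varepsilon_p(b,c)\neq0$. In that case it changes once, at the point $p'$, where it decreases by $\varepsilon_p(b,c)$. By (G3) no other factor changes at $p'$. Since $\theta_{p'}(b)=0$, the product of the other factors at $p'$ is $\Phi_{p'}(b)\Phi_{p'}(c)$. Hence for large $t$
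\[ \Phi_p(a)-\Phi_{p+tv_a}(a)=\sum_{a=bc}\varepsilon_p(b,c)\,\Phi_{p'}(b)\,\Phi_{p'}(c). \]
The second term on the left is zero by lemma \ref{lem_infinity}. The right-hand side is $F_p(a)$ by induction and \eqref{eq_rec}.
\end{proof}

\subsection{The count without denominators}

Let $\sigma$ be a maximal order. The \emph{sorted word} $W_\sigma$ is obtained by listing the types according to $\sigma$, and the ends of each type by increasing $\mu_e/w_e$. It is well defined by (G1), and it has codegree $0$. By \eqref{eq_shape}, a large word $W$ equals $W_{\sigma_W}$ if and only if all its pairs of consecutive letters are rising.

\begin{lemma}\label{lem_root}
Let $W$ be a large cyclic word. Then $\Phi_{p_0}(W^*)$ is $1$ if $W$ is sorted, and $0$ otherwise.
\end{lemma}

\begin{proof}
Write $\theta=\theta_{p_0}$, so that $\theta(e)=\mu_e+T\omega(v_{e_0},v_e)$. By \eqref{eq_pos}, $\theta$ is positive on the letters of type $1$ and negative on the letters of type $r-1$. On a letter of type $0$ it equals $\mu_e$. For a cut $W^*=bc$ one has $\omega(v_{e_0},v_b)=\omega(b,c)$. So $\theta(b)$ has the sign of $\omega(b,c)$ whenever the latter is non-zero.

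Suppose that $W$ is sorted. If $b$ only contains letters of type $0$, their moments are positive, and $\theta(b)>0$. If $c$ only contains letters of type $0$, their moments are negative, and $\theta(b)=-\theta(c)>0$. For the other cuts one has $\omega(v_{e_0},v_b)>0$. Indeed this holds by \eqref{eq_pos} at the end of the blocks of types $1,\dots,r-2$, and inside a block this number is an affine function of the weight already read. All the cuts are thus rising with $\theta(b)>0$, and $\Phi_{p_0}(W^*)=1$.

Conversely, suppose that $\Phi_{p_0}(W^*)\neq0$. We first show that $\theta(b)>0$ for every cut. If not, choose a cut $W^*=bc$ which minimizes $\theta(b)$, and let $e$ and $e'$ be the letters it separates. This cut is falling, and one has $\theta(e)<0<\theta(e')$ and $\omega(b,c)\leq0$. By \eqref{eq_exch} the cyclic word $W'=cbe_0$ is large. It is obtained from $W$ by moving the root between $e$ and $e'$.

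Let $z$ be a common frame of $W$ and $W'$. The orders $\sigma_W(z)$ and $\sigma_{W'}(z)$ are maximal, and they are either equal or related by an exchange. So they are equal. In $W'$ the root therefore lies in the open arc from $z_{r-1}$ to $z_1$. Hence in $W$ the pair $ee'$ lies in $[z_{r-1},z_0]$ or in $[z_0,z_1]$. In view of \eqref{eq_shape} and of the signs of $\theta(e)$ and $\theta(e')$, the types of $e$ and $e'$ are $(r-1,0)$, or $(0,1)$, or $(0,0)$ with $\mu_e<0<\mu_{e'}$. In each case the cut is rising, a contradiction.

So $\theta(b)>0$ for every cut, and every cut of $W^*$ is rising. The first and the last letter of $W^*$ are adjacent to the root, hence they have type $r-1$, $0$ or $1$. The function $\theta$ is positive on the first one, which has therefore type $1$, or type $0$ and positive moment. It is negative on the last one, which has therefore type $r-1$, or type $0$ and negative moment. Since $\mu_{e_0}=0$, the two pairs containing the root are rising too, and $W$ is sorted.
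\end{proof}

\begin{theo}\label{theo_num}
Let $\Delta$ be a non-resonant degree. Then
\[ R_\Delta(q)=M(\Delta)\,q^{\Ar(\Delta)}+\big(\text{terms of degree at most }\Ar(\Delta)-\kappa(\Delta)\big). \]
\end{theo}

\begin{proof}
In the sum of lemma \ref{lem_words}, the words which are not large contribute in degree at most $\Ar(\Delta)-\kappa(\Delta)$. By proposition \ref{prop_product} and lemma \ref{lem_root}, a large word contributes $q^{\Ar(\Delta)}$ if it is sorted, and $0$ otherwise. There is one sorted word for each maximal order.
\end{proof}

\begin{rk}
Some hypothesis on $\Delta$ is necessary. Suppose that $E$ is the disjoint union of two non-empty sets of ends which are $\omega$-orthogonal, each with sum of vectors zero. Both sets meet $E^*$. A solution would then have a vertex joining a subtree with ends in the first set to a subtree with ends in the second, and (G2) forbids this. So $R_\Delta=0$ in that case.
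\end{rk}

\subsection{Restoring the denominators}\label{subsec_denom}

We now let $\Delta$ consist of $y-2s$ ends of weight $1$, of $s$ ends of weight $2$, and of $\chi$ \emph{multiple points}. The $j$-th multiple point has a type and a multiplicity $m_j\geq1$, which counts in the total weight of this type.

Given partitions $\lambda^j$ of the integers $m_j$, let $\Delta(\lambda)$ be the degree obtained by replacing the $j$-th multiple point with ends of the same type whose weights are the parts of $\lambda^j$. The numbers $n_i$ do not depend on $\lambda$. Neither do $|\Delta|$, $\Ar(\Delta)$, $M(\Delta)$, $\kappa(\Delta)$ and non-resonance.

For a partition $\nu$ of $m$ having $k_l$ parts equal to $l$, set
\[ c(\nu)=\prod_{l\geq1}\frac1{k_l!}\left(\frac{(-1)^{l-1}}{l}\right)^{k_l}. \]
We use the multiple cover weights of the tropical vertex \cite{GPS}, in their refined form \cite{FS}, and define
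\[ G_\Delta(q)=\{1\}^2\sum_{\lambda^1,\dots,\lambda^\chi}c(\lambda^1)\cdots c(\lambda^\chi)\,\frac{R_{\Delta(\lambda)}(q)}{\prod_e\{w_e\}}, \]
where $e$ runs over the ends of $\Delta(\lambda)$. Degrees and codegrees refer to the expansion in decreasing powers of $q$.

If $s=\chi=0$ then $G_\Delta=R_\Delta/\{1\}^{y-2}$. As a solution has $y-2$ vertices, each vertex is then counted with its Block--G\"ottsche multiplicity $\{|\omega(v,v')|\}/\{1\}$.

\begin{theo}\label{theo_univ}
Let $\Delta$ be non-resonant and let $i\in\N$. If
\[ \left\{\begin{array}{rcl}
m_j&\geq& i\quad\text{for all }j\\
\kappa(\Delta)&>&i+\sum_j\binom{m_j}{2}
\end{array}\right. \]
then $G_\Delta$ has degree $\Ar(\Delta)+1-\frac12|\Delta|-\sum_j\binom{m_j}2$, and
\[ \langle G_\Delta\rangle_i=M(\Delta)\,P_i(y,\chi,s). \]
\end{theo}

\begin{proof}
Put $x=q^{-1}$, so that $\{n\}=q^{n/2}(1-x^n)$, and let $B=\sum_j\binom{m_j}2$. By theorem \ref{theo_num}, for every $\lambda$ one has
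\[ q^{-\Ar(\Delta)}R_{\Delta(\lambda)}=M(\Delta)\mod x^{B+i+1}. \]
The weights of the ends of $\Delta(\lambda)$ add up to $|\Delta|$. Hence, modulo $x^{B+i+1}$,
\begin{align*}
q^{-\Ar(\Delta)-1+|\Delta|/2}\,G_\Delta
&=M(\Delta)\,\frac{(1-x)^2}{(1-x)^{y-2s}(1-x^2)^s}\ \prod_{j=1}^\chi\ \sum_{\nu\vdash m_j}\frac{c(\nu)}{\prod_l(1-x^{\nu_l})}\\
&=M(\Delta)\,x^B\,A_0^s\,A_1^{y-2-2s}\ \prod_{j=1}^\chi\ \prod_{k=1}^{m_j}\frac1{1-x^k},
\end{align*}
the second equality being lemma \ref{lem_sym}. This gives the degree. Since $m_j\geq i$, each inner product equals $A_2$ modulo $x^{i+1}$, and we conclude with \eqref{eq_P}.
\end{proof}

\section{Degrees and symplectic capacities}\label{sec_cap}

Assume that $\omega$ is non-degenerate. It identifies $N_\R$ with its dual, which thus becomes a symplectic vector space. Let $K$ be a compact convex subset of this dual with non-empty interior, and let $h_K:N_\R\to\R$ be its support function. When $\partial K$ is smooth, $\cEHZ(K)$ is the least action of a closed characteristic on $\partial K$.

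We only use Clarke's dual description of the capacity \cite{Cla}; see also \cite{AO,HK}. For a Lipschitz loop $\zeta$ in $N_\R$, set $\ell_K(\zeta)=\int h_K(\dot\zeta)\,dt$ and $\Ar(\zeta)=\frac12\int\omega(\zeta,\dot\zeta)\,dt$. Then
\begin{equation}\label{eq_clarke}
\cEHZ(K)=\inf_{\Ar(\zeta)>0}\ \frac{\ell_K(\zeta)^2}{4\Ar(\zeta)}.
\end{equation}
With this normalization the capacity of a planar convex body is its area.

\begin{theo}\label{theo_cap}
For every convex body $K$ one has
\[ \cEHZ(K)=\inf_\Delta\ \frac{\ell_K(\Delta)^2}{4\deg R_\Delta}, \]
where $\Delta$ runs over the non-resonant degrees.
\end{theo}

\begin{proof}
Let $\Delta$ be non-resonant. The polygon of a maximal order is a loop of length $\ell_K(\Delta)$ and of area $\Ar(\Delta)>0$. This area is $\deg R_\Delta$ by theorem \ref{theo_num}. So the infimum is at least $\cEHZ(K)$, by \eqref{eq_clarke}.

Conversely, let $C>\cEHZ(K)$, and choose a loop with $\ell_K(\zeta)^2<4C\Ar(\zeta)$. Replace it with a sufficiently fine inscribed polygon. The length does not increase because $h_K$ is subadditive, and the area changes as little as we wish. So the inequality persists. Let $u_1,\dots,u_r$ be the successive sides of this polygon; one has $r\geq3$.

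The areas of the orders are quadratic forms on the space $V=\{(u_i)\in N_\R^r\mid\sum_iu_i=0\}$. These forms are pairwise distinct. Indeed, two distinct orders disagree on some triple of types. They therefore take opposite non-zero values at a point of $V$ whose only non-zero entries have these three types and form a triangle of non-zero area.

We may thus move $(u_i)$ slightly to a rational point of $V$ at which all the $u_i$ are non-zero and all the orders have distinct areas. By homogeneity we may then assume that $u_i\in N$. The degree $\Delta$ with one end of weight $1$ of each type has a single maximal order, so it is non-resonant. By theorem \ref{theo_num},
\[ \ell_K(\Delta)^2<4C\,\Ar(1,\dots,r)\leq4C\,\Ar(\Delta)=4C\deg R_\Delta.\qedhere \]
\end{proof}

\begin{rk}
If $K$ is a lattice polytope, $\ell_K(\Delta)$ is the degree of the curves with respect to the toric line bundle defined by $K$. In the plane, the inequality $\ell_K(\Delta)^2\geq4\,\cEHZ(K)\deg R_\Delta$ is the Hodge index inequality for this line bundle and the class of the curves. Theorem \ref{theo_cap} says that it holds in every even dimension, and that the best constant is the capacity of $K$.
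\end{rk}

\section{Some technical lemmas}\label{sec_lemmas}

\begin{lemma}\label{lem_generic}
The non-generic $\mu$ are contained in a finite union of proper linear subspaces of $\{\mu\in\R^E\mid\mu_{e_0}=0,\ \sum_e\mu_e=0\}$.
\end{lemma}

\begin{proof}
This is clear for (G1). By \eqref{eq_flow}, an admissible pair $(I,L)$ comes from a chain $E^*=I_0\supset I_1\supset\dots\supset I_k=I$ with $\omega(I_{j+1},I_j)\neq0$, and there are finitely many such chains. Fix one of them. Then $L=p(\mu)+\R v_I$, where $p(\mu)$ is a linear function of the numbers $\sum_{e\in I_j}\mu_e$.

Let $H\subset\R^I$ be the hyperplane of vectors with zero sum. Adding an element of $H$ to $\mu$ does not change $p(\mu)$. Hence the linear map $\mu\mapsto(\theta_{p(\mu)}(e))_{e\in I}$ is onto $H$. When $p$ moves along $L$, the vector $(\theta_p(e))_{e\in I}$ changes by multiples of a vector $\xi\in H$ which does not depend on $\mu$.

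A proper subset $J\subset I$ defines a non-zero linear form $f_J$ on $H$, namely the sum of the coordinates in $J$. The forms $f_J$ and $f_{J'}$ are independent unless $J'=J$ or $J'=I\setminus J$. So (G2) can fail only if the image of $\mu$ lies in some $\ker f_J$. Likewise (G3) can fail only if it lies in some $(\ker f_J\cap\ker f_{J'})+\R\xi$ with $f_J$ and $f_{J'}$ independent. These are proper subspaces of $H$.
\end{proof}

\begin{lemma}\label{lem_sym}
For $m\geq1$ one has
\[ \sum_{\nu\vdash m}\frac{c(\nu)}{\prod_l(1-x^{\nu_l})}=x^{\binom m2}\prod_{k=1}^m\frac1{1-x^k}. \]
\end{lemma}

\begin{proof}
This is a classical identity of Euler. The left-hand side is the coefficient of $t^m$ in
\[ \exp\left(\sum_{l\geq1}\frac{(-1)^{l-1}}{l}\,\frac{t^l}{1-x^l}\right)=\prod_{k\geq0}(1+tx^k). \]
It thus counts the sequences $0\leq k_1<\dots<k_m$ according to their sum. Subtracting $(0,1,\dots,m-1)$ from such a sequence gives a bijection with the partitions having at most $m$ parts.
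\end{proof}

\begin{thebibliography}{MPS11}

\bibitem[AB22]{AB} H. Arg\"uz and P. Bousseau. The flow tree formula for Donaldson--Thomas invariants of quivers with potentials. \emph{Compositio Mathematica}, 158, 2022.

\bibitem[AO08]{AO} S. Artstein-Avidan and Y. Ostrover. A Brunn--Minkowski inequality for symplectic capacities of convex domains. \emph{International Mathematics Research Notices}, 2008.

\bibitem[AP19]{AP} S. Alexandrov and B. Pioline. Attractor flow trees, BPS indices and quivers. \emph{Advances in Theoretical and Mathematical Physics}, 23, 2019.

\bibitem[BG16]{BG} F. Block and L. G\"ottsche. Refined curve counting with tropical geometry. \emph{Compositio Mathematica}, 152(1):115--151, 2016.

\bibitem[BJP22]{BJP} E. Brugall\'e and A. Jaramillo Puentes. Polynomiality properties of tropical refined invariants. \emph{Combinatorial Theory}, 2, 2022.

\bibitem[Blo22]{Blo} T. Blomme. Refined count for rational tropical curves in arbitrary dimension. \emph{Mathematische Annalen}, 382, 2022.

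\bibitem[BM24]{BM1} T. Blomme and G. M\'evel. Asymptotic computations of tropical refined invariants in genus $0$ and $1$. arXiv:2403.17474, 2024.

\bibitem[BM26]{BM2} T. Blomme and G. M\'evel. Refined invariants for Abelian surfaces: between polynomiality and modularity. arXiv:2602.03170, 2026.

\bibitem[Cla79]{Cla} F. H. Clarke. A classical variational principle for periodic Hamiltonian trajectories. \emph{Proceedings of the American Mathematical Society}, 76:186--188, 1979.

\bibitem[FS15]{FS} S. A. Filippini and J. Stoppa. Block--G\"ottsche invariants from wall-crossing. \emph{Compositio Mathematica}, 151, 2015.

\bibitem[G\"ot98]{Got} L. G\"ottsche. A conjectural generating function for numbers of curves on surfaces. \emph{Communications in Mathematical Physics}, 196(3):523--533, 1998.

\bibitem[GPS10]{GPS} M. Gross, R. Pandharipande, and B. Siebert. The tropical vertex. \emph{Duke Mathematical Journal}, 153:297--362, 2010.

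\bibitem[HK19]{HK} P. Haim-Kislev. On the symplectic size of convex polytopes. \emph{Geometric and Functional Analysis}, 29:440--463, 2019.

\bibitem[IM13]{IM} I. Itenberg and G. Mikhalkin. On Block--G\"ottsche multiplicities for planar tropical curves. \emph{International Mathematics Research Notices}, 2013.

\bibitem[KST11]{KST} M. Kool, V. Shende, and R. Thomas. A short proof of the G\"ottsche conjecture. \emph{Geometry \& Topology}, 15(1):397--406, 2011.

\bibitem[M\'ev23]{Mev} G. M\'evel. Universal polynomials for tropical refined invariants in genus $0$. arXiv preprint, 2023.

\bibitem[Mik17]{Mik} G. Mikhalkin. Quantum indices and refined enumeration of real plane curves. \emph{Acta Mathematica}, 219(1):135--180, 2017.

\bibitem[MPS11]{MPS} J. Manschot, B. Pioline, and A. Sen. Wall crossing from Boltzmann black hole halos. \emph{Journal of High Energy Physics}, 2011.

\bibitem[Pas26]{Pas} T. Pasquer. Rational curves of submaximal quantum index. arXiv:2610.41031, 2026.

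\bibitem[Rei03]{Rei} M. Reineke. The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli. \emph{Inventiones Mathematicae}, 152:349--368, 2003.

\bibitem[Tze12]{Tze} Y.-J. Tzeng. A proof of the G\"ottsche--Yau--Zaslow formula. \emph{Journal of Differential Geometry}, 90:439--472, 2012.

\end{thebibliography}

\end{document}
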